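\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\Nh}{\widehat N}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
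\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Etot}{\mathbf{E}}

\begin{document}

\title[The Milne model with collisionless charged matter]{A short proof of the stability of the Milne model with collisionless charged matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barzegar and Fajman that Milne models are future nonlinearly stable under the Einstein--Vlasov--Maxwell system. The gauge, the regularity class and the decay rates are theirs. In terms of covariant momenta and of the electric and magnetic fields, the problem reduces to a triangular system of three differential inequalities. The proof allows several species of particles and needs smallness only two derivatives below the top order, uniformly in the size of the momentum support.
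\end{abstract}

\maketitle

\section{Introduction}

The Milne model expands linearly, which is just fast enough to dilute small amounts of massive matter. Stability proofs for it therefore meet terms that are not integrable in time. For charged collisionless matter, Barzegar and Fajman \cite{BF} controlled these terms by a long hierarchy of estimates. We show that most of this hierarchy disappears after a change of unknowns.

\subsection{The Einstein--Vlasov--Maxwell system}

We consider finitely many species of particles, with masses $m_a>0$, charges $q_a\in\mathbb R$ and distribution functions $f_a\geq0$ on the future mass shells $\mathcal P_a$ of a spacetime with metric $\hb$ and connection $\mathbf D$. The Einstein--Vlasov--Maxwell system (EVMS) is
\begin{equation}\label{EVMS}
\begin{gathered}
\Ric[\hb]-\tfrac12R[\hb]\,\hb=8\pi\Tb,\qquad L_af_a=0,\\
dF=0,\qquad \mathbf D^\beta F_{\alpha\beta}=\sum_aq_a\int_{\mathcal P_a}f_a\,p_\alpha,\\
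\Tb_{\alpha\beta}=\sum_a\int_{\mathcal P_a}f_a\,p_\alpha p_\beta+F_{\alpha}{}^{\lambda}F_{\beta\lambda}-\tfrac14\hb_{\alpha\beta}F_{\lambda\nu}F^{\lambda\nu}.
\end{gathered}
\end{equation}
The integrals are taken over the fibres, and $L_a$ is the derivative along the trajectories $\mathbf D_pp_\alpha=q_aF_{\alpha\beta}p^\beta$.

\subsection{Background spacetimes}

A closed negative Einstein $3$-manifold $(M,\gamma)$ has constant curvature, which we normalize to be $-1$. The associated Milne model is the vacuum spacetime
\[
\big((0,\infty)\times M,\,-dt^2+t^2\gamma\big).
\]
Its future stability is due to Andersson and Moncrief \cite{AM11} in vacuum and to Andersson and Fajman \cite{AF} for Vlasov matter. Branding, Fajman and Kr\"oncke \cite{BFK} treated a system that includes Maxwell fields. The proof in \cite{BF} builds on all three works, and we know of no other proof for the EVMS. For scalar fields, Wang and Yuan \cite{WY} simplified the analysis by passing to Gaussian coordinates. We keep the constant mean curvature spatial harmonic (CMCSH) gauge, since the decay rates of \cite{BF} refer to it.

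\subsection{Main result}

In the following statement, $g$, $\Sigma$, $N$ and $X$ are the rescaled metric, trace-free second fundamental form, lapse and shift of the slice with mean curvature $\tau=-3/t$, where $t=t_0e^T$. The rescaled electric field, magnetic field and energy density are $E$, $B$ and $\rho$. We write $\|\cdot\|_k$ for the norm of $H^k(M)$, and $\|\cdot\|_{k,\nu}$ for the norm of $H^k(T^*M)$ with momentum weight $\jp^\nu$. These objects are defined in Section~\ref{sec:prelim}. Initial data are understood to satisfy the constraints and the gauge conditions. We measure them by
\begin{align*}
\sD_3&:=\|g_0-\gamma\|_4+\|(\Sigma_0,E_0,B_0)\|_3+\textstyle\sum_a\|f_{a,0}\|_{3,8},\\
\sD_5&:=\|g_0-\gamma\|_6+\|(\Sigma_0,E_0,B_0)\|_5+\textstyle\sum_a\|f_{a,0}\|_{5,28}.
\end{align*}

\begin{thm}\label{thm}
Fix $(M,\gamma)$, the masses, the charges, $t_0>0$ and $\epsilon>0$. There is a $\delta>0$ with the following property. Consider initial data at $t=t_0$ with $g_0\in H^6$ and $\Sigma_0,E_0,B_0,f_{a,0}\in H^5$, where the $f_{a,0}$ have compact support. If $\sD_3\leq\delta$, then the solution of the EVMS in CMCSH gauge exists for all $T\geq0$, is future causally geodesically complete, and satisfies
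\begin{equation}\label{rates}
\begin{aligned}
\|g-\gamma\|_6+\|\Sigma\|_5&\leq K\sD_5\,e^{-(1-\epsilon)T},&\qquad \|f_a\|_{5,14}&\leq K\sD_5\,e^{\epsilon T},\\
\|N-1\|_6+\|X\|_6&\leq K\sD_5\,e^{-T},& \|\rho\|_4+\|(E,B)\|_5&\leq K\sD_5 .
\end{aligned}
\end{equation}
If $F$ is exact, then the spatial part $\omega$ of its potential in the slice-adapted gauge of \cite{BFK} satisfies
\begin{equation}\label{rate-omega}
\|\omega\|_6+\|\Lie_{e_0}\omega\|_5\leq K\sD_5 ,
\end{equation}
where $e_0$ is the rescaled unit normal. The constant $K$ depends only on the fixed parameters and on an upper bound for $\sD_5$.
\end{thm}

\begin{rem}\
\begin{enumerate}
\item Theorem~\ref{thm} contains \cite[Theorem 1.1]{BF} together with all its decay rates. Appendix~\ref{app} translates between the two sets of variables. The number $\delta$ does not depend on the momentum support. In \cite[Section 10.2]{BF} the radius of the initial support is itself taken to be small.
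\item Since $M$ is closed, Gauss's law forces the total charge to vanish. Nontrivial charged matter therefore needs species of both signs, which is why we allow several.
\end{enumerate}
\end{rem}

\subsection{Aspects of the proof}

We construct energies $\cM$ for the Maxwell field and the number densities, $\cV$ for the distribution functions, and $\cG$ for $e^T(g-\gamma,\Sigma)$. Up to terms with exponentially decaying coefficients, they obey
\begin{equation}\label{triangle}
\p_T\cM\leq0,\qquad \p_T\cV\leq\alpha\cV+Ce^{\alpha T}\cM,\qquad \p_T\cG\leq\alpha\cG+C\cV,
\end{equation}
where $\alpha>0$ is as small as we wish. Four choices lead to this system.

First, we regard $f_a$ as a function on $T^*M$, where the transport equation has Hamiltonian form. This formulation is classical, and Fajman and Urban \cite{FU} use it near the big bang. It contains no time derivatives of the lapse or the shift. Thus the elliptic equations and the pressure are never differentiated in time.

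Second, we evolve $(E,B)$ instead of a potential. The only source in these evolution equations is the spatial current, which decays. The charge density, which is the borderline term in the Maxwell equations of \cite{BF}, does not enter our estimates, and no electromagnetic gauge has to be propagated.

Third, we use a time-dependent momentum weight whose decrease compensates for the divergence of nearby trajectories in negative curvature. This removes the momentum support from the bootstrap argument. For Vlasov fields on fixed negatively curved spaces, see \cite{VV}.

Fourth, multiplication by $e^T$ turns the Einstein equations into an undamped wave equation with a nonnegative spatial operator. This is a variant of the corrected energy of \cite{AM11} that needs no case distinction on the spectrum.

One borderline term remains, the gradient of the lapse in the transport equation. We treat it by the idea of \cite{AF}: a conservation law gives a bound without loss one derivative below the top order. We use conservation of particle number in place of the continuity equation for $\rho$.

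Apart from textbook facts, we quote only local well-posedness (Proposition~\ref{local}). No estimate from \cite{AF,AM11,BF,BFK} is used.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the equations and the norms. Sections~\ref{sec:T} and~\ref{sec:ell} bound the energy-momentum tensor, the lapse and the shift. The inequalities \eqref{triangle} are proved in Section~\ref{sec:energy} and integrated in Section~\ref{sec:total}. Section~\ref{sec:global} completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Rescaling $\hb$ by a constant changes $m_a$, $q_a$, $f_a$ and $F$ by constant factors. We may therefore take $t_0=1$, so that $t=e^T\geq1$. We put $\alpha:=\min\{\epsilon/3,1/8\}$. Constants $C$ depend only on $(M,\gamma)$, $m_a$, $q_a$ and $\alpha$, and $\simeq$ denotes equivalence up to such constants.

The operators $\nabla$, $\Delta$, $\tr$, $\dv$, $\curl$, the Hodge Laplacian $\Delta_H$, all norms and the $L^2$ product $(\cdot,\cdot)$ refer to $\gamma$, unless a subscript $g$ is shown. Contractions with constant coefficients are denoted by $*$, and Hodge stars by $\star$. If $M$ is not orientable, the magnetic field is a twisted form, which changes nothing below.

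\begin{lem}\label{product}
Let $3\leq s\leq5$, $0\leq l_i\leq s$ and $l_1+\dots+l_r\leq s+1$. Then
\[
\big\||\nabla^{l_1}\phi_1|\cdots|\nabla^{l_r}\phi_r|\big\|_0\leq C\sum_i\|\phi_i\|_s\prod_{j\neq i}\|\phi_j\|_3 .
\]
\end{lem}

\begin{proof}
We use $H^1\subset L^6$ and $H^2\subset L^\infty$. Let $l_1$ be the largest order, and put all other factors of order at most $1$ in $L^\infty$. If only the first factor remains, put it in $L^2$. If $l_j=3$ for some $j\neq1$, then $l_1=3$ and $s=5$, and we put the first factor in $L^\infty$ and the $j$-th in $L^2$. Otherwise one or two further factors of order $2$ remain and $l_1\leq s-1$. We then put these and the first factor in $L^6$.
\end{proof}

By the chain rule, if $\|\phi\|_3$ is small, a smooth function of $\phi$ that vanishes at $0$ has $H^s$ norm at most $C\|\phi\|_s$. If it vanishes to second order, the bound is $C\|\phi\|_3\|\phi\|_s$.

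\subsection{Background geometry}

On symmetric $2$-tensors let
\[
Pu:=-\Delta u-3u+2(\tr u)\gamma .
\]
Then $P+1$ is the Einstein operator of $\gamma$. The next lemma is the eigenvalue bound of \cite{Kr,AF}, which we derive from Koiso's Bochner formula \cite{Ko}.

\begin{lem}\label{koiso}
The operator $P$ is nonnegative.
\end{lem}

\begin{proof}
In curvature $-1$ we have $\nabla^i\nabla_ju_{ik}=\nabla_j\nabla^iu_{ik}-3u_{jk}+(\tr u)\gamma_{jk}$. Integration by parts gives
\[
(Pu,u)=\int_M\tfrac12|\nabla_iu_{jk}-\nabla_ju_{ik}|^2+|\dv u|^2+(\tr u)^2 .\qedhere
\]
\end{proof}

\subsection{Spacetime, gauge and rescaled variables}

We write
\[
\hb=t^2\big(-N^2dT^2+g_{ij}(dx^i-X^idT)(dx^j-X^jdT)\big),\qquad e_0:=N^{-1}(\p_T+X).
\]
The CMCSH gauge consists of two conditions. The second fundamental form of the slices, with the sign that makes it positive for the Milne model, is $t(g+\Sigma)$ with $\tr_g\Sigma=0$. The tensor $\Upsilon:=\Gamma[g]-\Gamma[\gamma]$ satisfies $g^{ij}\Upsilon^k_{ij}=0$. We abbreviate
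\[
u:=g-\gamma,\quad \Nh:=N-1,\quad \theta:=d\mu_\gamma/d\mu_g,\quad \widehat\p_T:=\p_T+\Lie_X,\quad D_T:=\p_T+\nabla_X .
\]
We identify $\Tb$ with its components in the frame $(e_0,\p_i)$, which are tensors on $M$, and set $\rho:=t\,\Tb(e_0,e_0)$. The components
\[
\eta:=\Ric[\hb](e_0,e_0),\qquad \jmath_i:=\Ric[\hb](e_0,\p_i),\qquad S_{ij}:=\Ric[\hb](\p_i,\p_j)
\]
are linear in $\Tb$, with coefficients that are smooth functions of $u$ alone.

\subsection{Rescaled Einstein equations}

With the indices of $\Sigma$ raised by $g$, a solution satisfies
\begin{subequations}\label{einstein}
\begin{align}
\widehat\p_Tg&=2N\Sigma+2\Nh g,\label{eq-g}\\
\widehat\p_T\Sigma&=-(1+N)\Sigma-N(\Ric[g]+2g)+\nabla^2_gN-\Nh g+2N\Sigma g^{-1}\Sigma+NS,\label{eq-Sigma}\\
g^{ij}\nabla_i\nabla_jN&=3\Nh+N(|\Sigma|_g^2+\eta),\label{eq-N}\\
g^{ij}(\Lie_X\Gamma[\gamma])^k_{ij}&=g^{kl}(2N\jmath_l-\nabla_lN)+2\Sigma^{kl}\nabla_lN-2N\Sigma^{ij}\Upsilon^k_{ij},\label{eq-X}
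\end{align}
\end{subequations}
where $(\Lie_X\Gamma[\gamma])^k_{ij}=\nabla_i\nabla_jX^k-\gamma_{ij}X^k+\delta^k_i\gamma_{jl}X^l$. The first three are the ADM evolution equations and the Raychaudhuri equation. The last is $\widehat\p_T(g^{ij}\Upsilon^k_{ij})=0$, combined with \eqref{eq-g} and the Codazzi equation $\dv_g\Sigma=\jmath$. The usual formula for the Ricci tensor in harmonic gauge reads
\[
\Ric[g]=-\tfrac12g^{ij}\nabla_i\nabla_jg+\gamma-(\tr_g\gamma)g+g^{-1}*g^{-1}*\nabla g*\nabla g .
\]

We collect the decaying quantities in
\[
\Theta:=(u,\nabla u,\Sigma,\Tb,\Nh,\nabla N,\nabla^2N,X,\nabla X,\nabla^2X),
\]
and write $\cQ$ for any smooth function of $\Theta$ that vanishes to second order at $0$. Then \eqref{einstein} becomes
\begin{subequations}
\begin{align}
D_Tu&=2N\Sigma+2\Nh g+g*\nabla X,\label{lin-u}\\
2D_T\Sigma&=-4\Sigma+Ng^{ij}\nabla_i\nabla_ju+2u-2(\tr u)\gamma+2(\nabla^2N-\Nh\gamma+S)+\cQ,\label{lin-Sigma}\\
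(\Delta-3)\Nh&=\eta+\cQ,\qquad(\Delta-2)X+\nabla\Nh=2\jmath+\cQ .\label{lin-ell}
\end{align}
\end{subequations}

\subsection{Vlasov matter}

We omit the index $a$ when we discuss one species. We parametrize the mass shell by the restriction $p\in T^*M$ of the momentum covector to the slice, without rescaling. The $e_0$-component of the momentum is then $-p^0$, where
\[
p^0:=\sqrt{m^2t^2+|p|_g^2}.\qquad\text{We set}\quad v^i:=g^{ij}p_j/p^0,\qquad\jp:=\sqrt{1+|p|^2}.
\]
Let $\A_i:=\p_i+\Gamma[\gamma]^k_{il}\,p_k\p_{p_l}$ be the horizontal derivative. It acts covariantly on tensor-valued functions and annihilates $p$. Let $dp$ be the fibre measure of $\gamma$, so that $\nabla\int\phi\,dp=\int\A\phi\,dp$.

Geodesics parametrized by $T$ are the orbits of the Hamiltonian $Np^0+X^ip_i$. Adding the Lorentz force, we obtain the transport equation
\begin{equation}\label{vlasov}
\p_Tf+\cX f=0,\qquad\cX:=(Nv^i+X^i)\A_i+\mathfrak F_i\,\p_{p_i},
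\end{equation}
where, with $E_i:=F(\p_i,e_0)$,
\begin{equation}\label{force}
\mathfrak F_i:=-p^0\nabla_iN-\frac{N}{2p^0}p_jp_k\nabla_ig^{jk}-p_j\nabla_iX^j+qN(E_i+F_{ij}v^j).
\end{equation}
The field $\cX$ preserves the Liouville measure $dp\,d\mu_\gamma$. For the Lorentz force this holds because $\p_{p_i}v^j$ is symmetric. Hence the number density $n:=\int f\,dp$ satisfies
\begin{equation}\label{number}
\p_Tn+\dv\Big(nX+N\int fv\,dp\Big)=0 .
\end{equation}

A \emph{symbol} is a tensor $c(t,p,u)$, built from its arguments and $\gamma$, such that $|\p_u^k\p_p^lc|\leq C_{kl}\jp^{-l}$ for all $k,l$, uniformly in $t\geq1$ and $|u|\leq\frac12$. Since $p^0\simeq t+|p|$ is homogeneous of degree one in $(t,p)$, the following are symbols:
\begin{equation}\label{symbols}
\frac p{\jp},\qquad v,\qquad\frac t{p^0},\qquad\frac{p^0}{t\jp},\qquad\frac{p^0-mt}{\jp}=\frac{|p|_g^2}{\jp(p^0+mt)} .
\end{equation}

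\subsection{Maxwell equations}

Let $B$ be the $1$-form for which $\star_gB$ is the restriction of $F$ to the slice, and let $J:=\sum_aq_a\int f_av\,dp$. By conformal invariance, the Maxwell evolution equations are
\begin{equation}\label{maxwell}
\widehat\p_T(\star_gE)=d(NB)-N\,i_Jd\mu_\gamma,\qquad\widehat\p_T(\star_gB)=-d(NE).
\end{equation}
On $1$-forms we have $\star_g=\star_\gamma\kappa$, where $\kappa:=\theta^{-1}\gamma g^{-1}$ is a symmetric endomorphism that equals $1$ when $u=0$. We put
\[
\psi:=(E,B),\qquad\cC\psi:=(\curl B,-\curl E).
\]
The operator $\cC$ is skew-adjoint and commutes with $\Delta_H$.

\subsection{Energy-momentum tensor}

In the frame $(e_0,\p_i)$, with $p_0=-p^0$,
\begin{equation}\label{emt}
t^2\,\Tb_{\lambda\nu}=\theta\sum_a\int f_a\frac{p_\lambda p_\nu}{p^0}\,dp+\mathcal T_{\lambda\nu}(u,\psi).
\end{equation}
The Maxwell part $\mathcal T$ is smooth in $u$ and quadratic in $\psi$.

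\subsection{Norms for matter fields}

Let $Z:=(\A,\jp\p_p)$. We define the weight
\[
w:=\jp\,\frac{\bar p+|p|}{t},\qquad\bar p:=\sqrt{m^2t^2+|p|^2},
\]
which satisfies $m\jp\leq w\leq C\jp^2$, and the norms
\[
\|f\|_{s,\nu}:=\sum_{k\leq s}\|\jp^\nu Z^kf\|_{L^2(T^*M)},\qquad[f]_{s,\mu}:=\sum_{k\leq s}\|w^\mu Z^kf\|_{L^2(T^*M)} .
\]

\begin{rem}\label{product-f}
The functions $\varphi_l(x):=\|w^\mu Z^lf\|_{L^2(T_x^*M)}$ satisfy $|\nabla\varphi_l|\leq\varphi_{l+1}$, because $\A w=0$. Hence $\|\varphi_l\|_{L^6}\leq C[f]_{l+1,\mu}$ and $\|\varphi_l\|_{L^\infty}\leq C[f]_{l+2,\mu}$. So Lemma~\ref{product} remains true if one factor $|\nabla^l\phi|$ is replaced by $\varphi_l$, and $\|\phi\|_k$ by $[f]_{k,\mu}$. The same holds for the weight $\jp^\nu$.
\end{rem}

\subsection{Smallness}

From now on $s\in\{3,5\}$, $\mu_3:=4$ and $\mu_5:=14$. We set
\begin{gather*}
\sG_s:=t\big(\|u\|_{s+1}+\|\Sigma\|_s\big),\qquad\sV_s:=\sum_a[f_a]_{s,\mu_s},\qquad\sM_s:=\|\psi\|_s+\sum_a\|n_a\|_{s-1},\\
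\sS_s:=\sG_s+\sV_s+\sM_s,\qquad\se_s:=t^{-1/2}\sS_s .
\end{gather*}
At $T=0$ we have $\sS_s\leq C\sD_s$. All error terms will be bounded by $\se_s$. Our only bootstrap assumption is
\begin{equation}\label{boot}
\sM_3+\se_3\leq\delta_1 ,
\end{equation}
where $\delta_1>0$ is small. The constants $C$ do not depend on $\delta_1$. Note that \eqref{boot} implies $\|u\|_4\leq\delta_1$ and
\begin{equation}\label{quad}
t^{-1}\sS_3\,\sS_s\leq\delta_1\se_s .
\end{equation}

\subsection{Local existence}

We quote the local theory of the CMCSH gauge in the following form.

\begin{prop}\label{local}
Data as in Theorem~\ref{thm} launch a unique solution in CMCSH gauge on some interval $[0,T^*)$. It is continuous in time with values in the Sobolev spaces of the data, the $f_a$ have compact support, and $N,X\in H^7$. If $T^*<\infty$, if \eqref{boot} holds on $[0,T^*)$, and if $\sS_5$ and the supports of the $f_a$ stay bounded there, then the solution extends beyond $T^*$.
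\end{prop}

This theory is due to Andersson and Moncrief \cite{AM03} in vacuum and to Fajman \cite{F16} for Vlasov matter. As observed in \cite{BF}, a Maxwell field does not alter it. We recall why, in our variables. The construction first solves the gauge-reduced equations by iteration, for a time controlled by the norms of the data, the supports and the inverses of the two elliptic operators. Under \eqref{boot} these operators are small perturbations of invertible ones. For a given metric and current, \eqref{maxwell} is a linear symmetric hyperbolic system that propagates $H^5$. The field $\psi$ enters \eqref{force} and \eqref{emt} undifferentiated, with the same regularity as $\nabla g$ and the moments of $f_a$. The second step propagates the gauge conditions and the Einstein constraints, and uses only that $\Tb$ is divergence free. This holds because \eqref{number} and \eqref{maxwell} propagate the Maxwell constraints $d\star_gE=\sum_aq_an_a\,d\mu_\gamma$ and $d\star_gB=0$. Neither step depends on the number of species.

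In Sections~\ref{sec:T}--\ref{sec:total} we consider such a solution on an interval starting at $T=0$ on which \eqref{boot} holds. As usual, energy identities at the top order are justified by Friedrichs mollifiers.

\section{Estimating the energy-momentum tensor}\label{sec:T}

\begin{prop}\label{matter}
We have $\|n_a\|_s+t\,\|\int f_av\,dp\|_s\leq C\sS_s$, and
\[
t\|\Tb\|_s\leq C(\sV_s+\se_s),\qquad t\|\Tb\|_{s-1}\leq C(\sM_s+\se_s).
\]
\end{prop}

\begin{proof}
Let $c$ be a symbol. The function $\jp w^{-4}$ is bounded in $L^2(dp)$ uniformly in $t$. So the Cauchy--Schwarz inequality, Remark~\ref{product-f} and \eqref{quad} give
\begin{equation}\label{moment}
\Big\|\int\jp\,c\,f\,dp\Big\|_s\leq C\big([f]_{s,4}+\|u\|_s[f]_{3,4}\big)\leq C(\sV_s+\se_s).
\end{equation}
By \eqref{symbols}, this applies to $n$, $\theta n$ and $t\int fv\,dp$. By \eqref{symbols} and \eqref{emt},
\[
t\,\Tb_{\lambda\nu}=\delta_\lambda^0\delta_\nu^0\sum_am_a\theta n_a+t^{-1}\Tb'_{\lambda\nu},
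\]
where $\Tb'$ is a sum of $\mathcal T(u,\psi)$ and of moments as in \eqref{moment}. Thus $t^{-1}\|\Tb'\|_s\leq C\se_s$. We bound $\theta n_a$ in $H^s$ by \eqref{moment}. In $H^{s-1}$ we bound it by $C\|n_a\|_{s-1}$, which is possible because $\theta$ is bounded in $H^4$.
\end{proof}

\section{Elliptic estimates for the lapse function and the shift vector}\label{sec:ell}

\begin{prop}\label{elliptic}
We have $t\|\Theta\|_s\leq C\sS_s$, $t\|\cQ\|_s\leq C\se_s$, and
\[
t\|(\Nh,X)\|_{s+2}\leq C(\sV_s+\se_s),\qquad t\|(\Nh,X)\|_{s+1}\leq C(\sM_s+\se_s).
\]
\end{prop}

\begin{proof}
Let $\Theta_0:=(u,\nabla u,\Sigma,\Tb)$. By Proposition~\ref{matter}, $t\|\Theta_0\|_s\leq C\sS_s$, and in particular $\|\Theta_0\|_3\leq C\delta_1$. The triangular operator on the left of \eqref{lin-ell} is an isomorphism $H^{k+2}\to H^k$. The equations \eqref{eq-N} and \eqref{eq-X} are linear in $(\Nh,X)$. Their coefficients differ from those of this operator by $O(\|\Theta_0\|_3)$ in $H^3$, and their inhomogeneous terms have the same size. Hence $\|\Theta\|_3\leq C\|\Theta_0\|_3\leq C\delta_1$.

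For $k\leq s$, \eqref{lin-ell} and Lemma~\ref{product} now give
\begin{equation}\label{ell}
\|(\Nh,X)\|_{k+2}\leq C\|\Tb\|_k+C\|\Theta\|_3\|\Theta\|_s .
\end{equation}
Taking $k=s$ and absorbing the last term, we get $\|\Theta\|_s\leq C\|\Theta_0\|_s$. Then $t\|\Theta\|_3\|\Theta\|_s\leq C\se_s$ by \eqref{quad}, which bounds $\cQ$. The remaining claims follow from \eqref{ell} with $k=s$ and $k=s-1$, and from Proposition~\ref{matter}.
\end{proof}

\begin{cor}\label{errors}
We have $\|\Theta\|_{C^1}\sS_s\leq C\se_s$. Suppose that $\|\phi\|_k\leq C\sS_k$ for $k=3$ and $k=s$. Then every product as in Lemma~\ref{product} with $r\geq2$, $\phi_1=\phi$ and $\phi_2=\dots=\phi_r=\Theta$ has $L^2$ norm at most $C\se_s$.
\end{cor}

\begin{proof}
Both quantities are at most $Ct^{-1}\sS_3\sS_s$, so \eqref{quad} applies.
\end{proof}

\section{Energy estimates}\label{sec:energy}

\subsection{Energy estimate for the distribution function}

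\begin{prop}\label{prop-V}
Let $s+1\leq\mu\leq14$. There is an energy $\cV_{s,\mu}\simeq\sum_a[f_a]_{s,\mu}$ such that
\[
\p_T\cV_{s,\mu}\leq C(t^{-1}+\delta_1)\cV_{s,\mu}+C(\sM_s+\se_s)\cV_{3,\mu}.
\]
\end{prop}

\begin{proof}
It suffices to treat one species. We split
\[
\cX=\cX_0+y\cdot Z,\qquad\cX_0:=\bar v^i\A_i,\qquad\bar v:=p/\bar p,\qquad y:=(Nv-\bar v+X,\,\jp^{-1}\mathfrak F),
\]
and put $\beta:=\jp/\bar p$. Since $\cX$ preserves the Liouville measure,
\begin{equation}\label{V-id}
\frac12\p_T\int w^{2\mu}|Z^kf|^2=\int w^{2\mu}\Big(\mu|Z^kf|^2\,(\p_T+\cX)\log w-\big\langle[Z^k,\cX]f,Z^kf\big\rangle\Big).
\end{equation}

\emph{The free part.} In an orthonormal frame for $\gamma$ we have
\begin{gather*}
[\A_i,\A_j]=p_j\p_{p_i}-p_i\p_{p_j}+R_{ij},\qquad[\A_i,\jp\p_{p_j}]=0,\\
[\jp\p_{p_i},\jp\p_{p_j}]=p_i\p_{p_j}-p_j\p_{p_i},
\end{gather*}
where $R_{ij}$ is the curvature of $\gamma$ acting on tensor indices. Also $\p_p\bar v=(1-\bar v\otimes\bar v)/\bar p$. It follows that
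\[
[Z,\cX_0]=\beta(\Lambda Z+c),\qquad
\Lambda:=\begin{pmatrix}0&\jp^{-2}(|p|^2-p\otimes p)\\1-\bar v\otimes\bar v&0\end{pmatrix},
\]
with a symbol $c$. The symbol $\Lambda$ has operator norm at most $1$, and $|Z^l\beta|\leq C\beta$. Expanding $[Z^k,\cX_0]=\sum_{l<k}Z^{k-1-l}[Z,\cX_0]Z^l$, we obtain
\begin{equation}\label{comm-free}
|[Z^k,\cX_0]f|\leq k\beta|Z^kf|+C\beta\sum_{l<k}|Z^lf| .
\end{equation}

\emph{The perturbation.} Let $\Phi:=(u,\nabla u,\Nh,t\nabla N,X,\nabla X,\psi)$. Proposition~\ref{elliptic} gives
\begin{equation}\label{Phi}
\|\Phi\|_s\leq C(\sM_s+\se_s),\qquad\text{and so}\qquad\|\Phi\|_3\leq C\delta_1 .
\end{equation}
By \eqref{force} and \eqref{symbols}, $y$ is a sum of terms $c*\Phi$ and $Nc*\Phi$ with symbols $c$. Hence $|Z^iy|$ is bounded, uniformly in $p$, by a sum of products $C|\nabla^{l_1}\Phi|\cdots|\nabla^{l_r}\Phi|$ with $r\geq1$ and $l_1+\dots+l_r\leq i$. The commutators of the components of $Z$ have the form $cZ+c'$ with symbols $c,c'$. Therefore $|[Z^k,y\cdot Z]f|\leq C\sum|Z^iy||Z^lf|$, where the sum runs over $i,l\leq k$ with $i+l\leq k+1$. For $k\leq s$, Remark~\ref{product-f} yields
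\begin{equation}\label{comm-pert}
\|w^\mu[Z^k,y\cdot Z]f\|_{L^2}\leq C\delta_1[f]_{s,\mu}+C(\sM_s+\se_s)[f]_{3,\mu}.
\end{equation}

\emph{The weight.} We have $\cX_0w=0$, $|Z\log w|\leq C$ and
\[
\p_T\log w=\frac{m^2t^2}{\bar p(\bar p+|p|)}-1=-\frac{|p|}{\bar p}\leq-\beta+\frac1{mt}.
\]
Since $|y|\leq C\delta_1$, it follows that
\begin{equation}\label{weight}
(\p_T+\cX)\log w\leq-\beta+C(t^{-1}+\delta_1).
\end{equation}

Now let $z_k:=\sigma^kw^\mu|Z^kf|$ with $0<\sigma<1$, and define $\cV_{s,\mu}^2:=\sum_{k\leq s}\int z_k^2$. We insert \eqref{comm-free}, \eqref{comm-pert} and \eqref{weight} into \eqref{V-id}. The terms that contain $\beta$ add up to at most
\[
\int\beta\sum_{k\leq s}\Big((k-\mu)z_k^2+C\sigma z_k\sum_{l<k}z_l\Big).
\]
As $k-\mu\leq-1$, this is nonpositive for a small fixed $\sigma$. The other terms give the claimed bound.
\end{proof}

\subsection{Energy estimate for the Maxwell field and the number densities}

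\begin{prop}\label{prop-M}
There is an energy $\cM_s\simeq\sM_s$ such that $\p_T\cM_s\leq C\se_s$.
\end{prop}

\begin{proof}
By \eqref{number}, Proposition~\ref{matter} and Corollary~\ref{errors}, we have $\|\p_Tn_a\|_{s-1}\leq C\se_s$. It remains to treat $\psi$. The equations \eqref{maxwell} can be written as
\begin{equation}\label{max-sym}
D_T\psi=N\kappa^{-1}\cC\psi+r .
\end{equation}
Here $r$ consists of $-N\kappa^{-1}(J,0)$ and of products of $\psi$ with $D_Tu$, $\nabla N$ or $\nabla X$, with coefficients smooth in $u$. Thus $\|r\|_s\leq C\se_s$, by \eqref{lin-u}, Proposition~\ref{matter} and Corollary~\ref{errors}.

The operator $\cK:=(1+\Delta_H)^s-(\nabla^s)^*\nabla^s$ is symmetric and has order at most $2s-1$. We define
\[
\mathcal F^2:=(\kappa\nabla^s\psi,\nabla^s\psi)+(\cK\psi,\psi)=((1+\Delta_H)^s\psi,\psi)+((\kappa-1)\nabla^s\psi,\nabla^s\psi).
\]
The second expression shows that $\mathcal F\simeq\|\psi\|_s$. From \eqref{max-sym} and Corollary~\ref{errors} we get
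\[
\|D_T\nabla^s\psi-N\kappa^{-1}\nabla^s\cC\psi\|_0+\|\p_T\psi-\cC\psi\|_{s-1}\leq C\se_s .
\]
The terms of $\p_T\mathcal F^2$ that contain $D_T\kappa$ or $\dv X$ are at most $C\|\Theta\|_{C^0}\mathcal F^2$. Hence
\begin{align*}
\tfrac12\p_T\mathcal F^2&=(N\nabla^s\cC\psi,\nabla^s\psi)+(\cK\cC\psi,\psi)+O(\se_s\mathcal F)\\
&=((1+\Delta_H)^s\cC\psi,\psi)+(\Nh\nabla^s\cC\psi,\nabla^s\psi)+O(\se_s\mathcal F).
\end{align*}
The first term in the last line vanishes, since $(1+\Delta_H)^s\cC$ is skew-adjoint. For the second, write $\cC=b^i\nabla_i$ with parallel symmetric coefficients $b^i$. Commuting $\nabla_i$ with $\nabla^s$ and integrating by parts bounds this term by $C\|\Nh\|_{C^1}\mathcal F^2\leq C\se_s\mathcal F$. We take $\cM_s:=\mathcal F+\sum_a\|n_a\|_{s-1}$.
\end{proof}

\subsection{Energy estimate for the geometry}

\begin{prop}\label{prop-G}
There is an energy $\cG_s\simeq\sG_s$ such that $\p_T\cG_s\leq\alpha\cG_s+C(\sV_s+\se_s)$.
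\end{prop}

\begin{proof}
Put $U:=tu$, $Y:=t(u+2\Sigma)$ and $\mathsf r:=\sV_s+\se_s$. By \eqref{lin-u} and \eqref{lin-Sigma},
\begin{equation}\label{wave}
D_TU=NY+r_1,\qquad D_TY=Ng^{ij}\nabla_i\nabla_jU+3U-2(\tr U)\gamma+r_2,
\end{equation}
where $r_1=t\Nh(2g-u)+t\,g*\nabla X$. Each of $r_1/t$, $\nabla r_1/t$ and $r_2/t$ is the sum of a term $\cQ$ and a linear expression in $\Tb$ and in the derivatives of $(\Nh,X)$ of order at most two. So $\|r_1\|_{s+1}+\|r_2\|_s\leq C\mathsf r$, by Propositions~\ref{matter} and~\ref{elliptic}. Below we apply Corollary~\ref{errors} with $\phi=(U,\nabla U,Y)$.

At the lowest order we use
\[
\cH_0^2:=\|Y\|_0^2+(PU,U)+\alpha^2\|U\|_0^2 .
\]
By Lemma~\ref{koiso} and the bound $(PU,U)\geq\|\nabla U\|_0^2-3\|U\|_0^2$, we have $\cH_0\simeq\|Y\|_0+\|U\|_1$. From \eqref{wave} we get $\|\p_TU-Y\|_1+\|\p_TY+PU\|_0\leq C\mathsf r$. Thus
\begin{equation}\label{H0}
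\tfrac12\p_T\cH_0^2\leq\alpha^2(U,Y)+C\mathsf r\cH_0\leq\tfrac\alpha2\cH_0^2+C\mathsf r\cH_0 .
\end{equation}

For $1\leq k\leq s$ let $U_k:=\nabla^kU$, $Y_k:=\nabla^kY$ and
\[
\cH_k^2:=\int_M|Y_k|^2+g^{ij}\langle\nabla_iU_k,\nabla_jU_k\rangle .
\]
We differentiate \eqref{wave}. The commutators with $N$, $Ng^{ij}$ and $\nabla_X$ are covered by Corollary~\ref{errors}, while $|[\nabla^k,\nabla_i\nabla_j]U|\leq C|\nabla^kU|$. Hence
\[
\|D_T\nabla U_k-N\nabla Y_k\|_0+\|D_TY_k-Ng^{ij}\nabla_i\nabla_jU_k\|_0\leq C(\|U\|_k+\mathsf r).
\]
In $\frac12\p_T\cH_k^2$ the principal terms combine to $\int Ng^{ij}\nabla_i\langle Y_k,\nabla_jU_k\rangle$. After an integration by parts this is at most $C\|\Theta\|_{C^0}\cH_k^2\leq C\se_s\cH_k$. The terms that contain $D_Tg$ or $\dv X$ obey the same bound. Since $\|U\|_k\leq C\sum_{l<k}\cH_l$, we find
\begin{equation}\label{Hk}
\tfrac12\p_T\cH_k^2\leq C\cH_k\sum_{l<k}\cH_l+C\mathsf r\cH_k .
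\end{equation}

Let $\cG_s^2:=\sum_{k\leq s}\sigma^{2k}\cH_k^2$ with $0<\sigma<1$. Then \eqref{H0} and \eqref{Hk} give $\p_T\cG_s\leq(\frac\alpha2+C\sigma)\cG_s+C\mathsf r$. We fix $\sigma$ so that $C\sigma\leq\alpha/2$.
\end{proof}

\section{Total energy estimate}\label{sec:total}

We fix $\delta_1$ so small that the preceding results hold and that $2C\delta_1\leq\alpha$ for the constant $C$ of Proposition~\ref{prop-V}. The total energy is
\[
\Etot_s:=\cM_s+t^{-2\alpha}\cV_{s,\mu_s}+t^{-3\alpha}\cG_s .
\]
Since $\alpha\leq1/8$,
\begin{equation}\label{compare}
\sM_s\leq C\Etot_s,\qquad\sS_s\leq Ct^{3\alpha}\Etot_s,\qquad\se_s\leq Ct^{-\alpha}\Etot_s .
\end{equation}

\begin{prop}\label{total}
As long as \eqref{boot} holds, $\Etot_s\leq C\sD_s\,e^{C\sD_s}$ for $s=3$ and $s=5$.
\end{prop}

\begin{proof}
At order three, Proposition~\ref{prop-V} and \eqref{boot} give $\p_T\cV_{3,\mu_s}\leq(\alpha+Ct^{-1})\cV_{3,\mu_s}$. Hence $\cV_{3,\mu_s}\leq C\sD_st^\alpha$. With this bound, Propositions~\ref{prop-V}--\ref{prop-G} read
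\begin{align*}
\p_T\cM_s&\leq C\se_s,\\
\p_T\cV_{s,\mu_s}&\leq(\alpha+Ct^{-1})\cV_{s,\mu_s}+C\sD_st^\alpha(\cM_s+\se_s),\\
\p_T\cG_s&\leq\alpha\cG_s+C(\cV_{s,\mu_s}+\se_s).
\end{align*}
In $\p_T\Etot_s$ the derivatives of the weights absorb the two terms with coefficient $\alpha$. By \eqref{compare} we are left with
\[
\p_T\Etot_s\leq C(1+\sD_s)\,e^{-\alpha T}\,\Etot_s .
\]
The claim follows from Gr\"onwall's inequality and $\Etot_s(0)\leq C\sD_s$.
\end{proof}

\section{Global existence}\label{sec:global}

We now prove Theorem~\ref{thm}. Let $[0,T^*)$ be the maximal interval of existence.

\subsection{Improving the bootstrap assumption}

If $\delta$ is small, \eqref{boot} holds strictly at $T=0$. As long as it holds, Proposition~\ref{total} and \eqref{compare} give $\sM_3+\se_3\leq C\delta\leq\delta_1/2$. By continuity, \eqref{boot} holds on all of $[0,T^*)$. Proposition~\ref{total} with $s=5$ then bounds $\sS_5$ on bounded time intervals. By \eqref{force} and \eqref{Phi}, every characteristic satisfies
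\begin{equation}\label{char}
\Big|\frac d{dT}\jp\Big|\leq|\mathfrak F|\leq C\|\Phi\|_{C^0}\jp\leq C\delta\jp .
\end{equation}
So the supports of the $f_a$ also stay bounded on bounded time intervals. Proposition~\ref{local} gives $T^*=\infty$.

\subsection{Completeness}

A causal geodesic is a characteristic of \eqref{vlasov} with $q=0$ and $m\in\{0,1\}$. It satisfies \eqref{char}, with $|p|$ in place of $\jp$ if $m=0$. It is therefore defined for all large $T$, and $p^0=O(t)$ along it once $C\delta\leq1$. Its affine parameter $\lambda$ obeys $d\lambda/dT=t^2N/p^0$, so $\lambda\to\infty$.

\subsection{Decay rates}

By Proposition~\ref{total} and \eqref{compare},
\[
\sG_5+\sV_5\leq K\sD_5\,t^{\epsilon},\qquad\sM_5+\se_5\leq K\sD_5 .
\]
The first bound gives the first line of \eqref{rates}, since $w\geq m\jp$. The second gives the second line, by Propositions~\ref{matter} and~\ref{elliptic}.

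Finally, let $F$ be exact. In the slice-adapted gauge, $\omega$ is the solution of $d\omega=\star_gB$ that is $L^2(g)$-orthogonal to all closed $1$-forms. We claim that every $1$-form $\zeta$ with this orthogonality property satisfies
\begin{equation}\label{hodge}
\|\zeta\|_{k+1}\leq K\|d\zeta\|_k,\qquad3\leq k\leq5 .
\end{equation}
Indeed, $\zeta$ minimizes the $L^2(g)$ norm among the primitives of $d\zeta$, so $\|\zeta\|_0\leq C\|d\zeta\|_0$ by Hodge theory for $\gamma$. Moreover $g^{ij}\nabla_i\zeta_j=\dv_g\zeta=0$, so $\|\dv\zeta\|_k\leq C\delta_1\|\zeta\|_{k+1}+C\|u\|_k\|\zeta\|_4$. The elliptic estimate for $(d,\dv)$ now gives \eqref{hodge}, first for $k=3$ and then for $k=4,5$.

In particular $\|\omega\|_6\leq K\sD_5$. The orthogonality condition says that $(\kappa\omega,\chi)=0$ for all closed $\chi$. It therefore also holds for
\[
\zeta:=\kappa^{-1}\p_T(\kappa\omega)=\p_T\omega+\kappa^{-1}(\p_T\kappa)\omega .
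\]
We have $\|\p_T\kappa\|_5\leq K$ by \eqref{lin-u}, and $\|d\p_T\omega\|_4\leq K\sD_5$ by \eqref{maxwell}. Hence \eqref{hodge} yields $\|\p_T\omega\|_5\leq K\sD_5$. Since $\Lie_{e_0}\omega=N^{-1}\widehat\p_T\omega$, this proves \eqref{rate-omega} and completes the proof of Theorem~\ref{thm}.\qed

\appendix

\section{Relation to the variables of Barzegar and Fajman}\label{app}

In \cite{BF} the Einstein constant is $-\frac29$. The quantities called $\gamma$, $g$, $\Sigma$, $N$, $X$ there are our $9\gamma$, $9g$, $3\Sigma$, $3N$, $X$, and the energy densities agree up to a constant factor. Their norm of $F$ is the $H^5$ norm of the pair $\star_gB$ and $F(\cdot,\p_T)=NE+i_X\star_gB$. Their energy $\mathbb E_6$ is equivalent to the square of the left-hand side of \eqref{rate-omega}.

Their momentum variable is $\frac19\check p\in TM$, where
\[
\check p=g^{-1}p+p^0X/N=p+\jp\,c*\xi,\qquad\xi:=(u,\,tX/N),
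\]
and $c$ is a symbol. Suppose that $\xi$ is small in $C^1$ and bounded in $H^{k+1}$, where $k\leq5$. Then $p\mapsto\check p$ is a diffeomorphism of each fibre and $\langle\check p\rangle\simeq\jp$. By the chain rule and Remark~\ref{product-f}, the norms $\|f\|_{k,\nu}$ in the two variables are equivalent. For our solutions this holds with $k=5$, uniformly in time, by Proposition~\ref{elliptic} and \eqref{rates}.

Their norm of $f$ uses the connection of the Sasaki metric. In the frame $Z$ this differs from our connection by coefficients of size $O(\jp^2)$. Their norm is therefore equivalent to $\sum_{k\leq5}\|f\|_{k,14-2k}$, which dominates $\|f\|_{3,8}$ and is dominated by $\|f\|_{5,14}$. The upper bound also holds for the version built from $g$, since $g$ is bounded in $H^6$. Thus \eqref{rates} and \eqref{rate-omega} imply all the decay rates of \cite{BF}.

It remains to compare the hypotheses. The ball of radius $\delta$ in \cite{BF} is defined by the smallness of $\|u\|_6$, $\|\Sigma\|_5$, $\|\rho\|_4$ and of the above norms of $f$ and $F$. The dominant energy condition gives $|\Tb|\leq C\rho\leq C\delta$ at $T=0$. So $(\Nh,X)=O(\delta)$ in $W^{2,6}\subset C^1$, by \eqref{eq-N} and \eqref{eq-X}. If $(\Nh,X)=O(\delta)$ in $H^{k+1}$, with $1\leq k\leq4$, then the change of variables and \eqref{emt} give $\|\Tb\|_k\leq C\delta$, and hence $(\Nh,X)=O(\delta)$ in $H^{k+2}$. The change of variables therefore applies at $T=0$ with $k=5$. We conclude that $\sD_3\leq C\delta$ for every momentum support, and that $\sD_5\leq C(1+R)^{24}\delta$ if the support has radius $R$.

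\end{document}
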